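\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.25cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\mathrm{op}}
\newcommand{\MetCHsep}{\mathsf{MetCH_{sep}}}
\newcommand{\MetCHsepop}{\mathsf{MetCH}_{\mathsf{sep}}^{\op}}
\newcommand{\MetCHsym}{\mathsf{MetCH_{sep,sym}}}
\newcommand{\MetCHsymop}{\mathsf{MetCH}_{\mathsf{sep,sym}}^{\op}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of algebraicity]{A short proof that the dual of separated metric compact Hausdorff spaces is a variety}
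\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A \emph{metric compact Hausdorff space} carries a compact Hausdorff topology and a lower semicontinuous metric, which may be asymmetric and may take the value $\infty$.
  Abbadini and Hofmann showed that the dual of the category of separated such spaces is a variety of infinitary algebras.
  We give a short proof which, beyond elementary topology, uses only the Kat\v{e}tov--Tong insertion theorem and Beck's monadicity theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Several categories of compact spaces become varieties of algebras when their arrows are reversed. For Stone spaces \cite{Sto36} and Priestley spaces \cite{Pri70}, finitary operations suffice. Infinitary operations appear for compact Hausdorff spaces, treated by Duskin \cite{Dus69}, and for Nachbin's compact ordered spaces \cite{Nac65}, treated in \cite{HNN18,Abb19,AR20}.

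Orders are a special case of metrics in the sense of Lawvere \cite{Law73}, and the metric counterpart of compact ordered spaces is the category $\MetCHsep$ of separated metric compact Hausdorff spaces \cite{HR18}. Abbadini and Hofmann \cite{AH26} recently proved that its dual is a variety too. More precisely, they showed that the functor
\[
  \hom\Bigl(-,\prod_{n\in\N}[0,n]\Bigr)\colon\MetCHsepop\longrightarrow\Set
\]
is monadic.

Their proof rests on two substantial results. One is the Barr-coexactness of $\MetCHsep$, the main theorem of \cite{AH25}. It is obtained by encoding quotients as submetrics, computing pushouts along embeddings, identifying the regular monomorphisms and analysing equivalence corelations. The other is Matou\v{s}kov\'a's extension theorem for continuous Lipschitz functions \cite[Thm.~2.4]{Mat00}. In \cite{AH26} a lemma in its proof is repaired, the proof is observed to work without symmetry, and infinite distances are handled by truncation, as in \cite{PT25}.

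In this paper we prove the same theorem without assuming either result, and without forming any colimit of spaces. Two short arguments take their place.

The first gives the extension theorem. Suppose that $u\leq v$ are non-expansive real functions, with $u$ upper and $v$ lower semicontinuous. Insert between them a continuous function $g$, disregarding the metric, and let $g^-\leq g\leq g^+$ be its non-expansive envelopes. Then
\[
  \frac{u+g^+}{2}\leq\frac{v+g^-}{2}
\]
is a pair of the same kind, and its gap is at most half as large. Iteration produces a continuous non-expansive function between $u$ and $v$.

The second shows that every congruence on $\hom(X,[0,n])$ is the relation of agreeing on some closed subset of $X$. To connect two functions $\varphi\leq\psi$, we translate a third function $\alpha$ upwards and clip it between them. The resulting functions $\varphi\vee(\psi\wedge(\alpha+t))$ run from $\varphi$ to $\psi$ and, for suitable $\alpha$, a fixed increase of $t$ does not change the congruence class. With these two facts, Beck's theorem applies directly, and Barr-coexactness comes out as a corollary.

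Several ingredients have earlier sources. The envelopes are those of McShane \cite{McS34}, and their semicontinuity is proved by the compactness argument used for distances from closed sets in \cite[Lem.~1.9]{BY08} and \cite{AH26}. Urysohn and Tietze theorems for symmetric metrics were also obtained by Ben Yaacov \cite{BY13}. The use of a monadicity criterion for a dual category of spaces goes back to Duskin \cite{Dus69}. Our description of congruences is the algebraic form of the correspondence between equivalence corelations and closed subsets in \cite{AR20,AH25}. The use of a countable operation computing limits of fast Cauchy sequences comes from the line of work \cite{Isb82,MR17,HNN18,Abb19}. What we contribute are the two arguments sketched above, of which we know no earlier occurrence, and the direct route from them to monadicity.

\section{Preliminaries}

We follow the terminology of \cite{AH26}. We let $\N=\{1,2,\dots\}$; admitting $0$ would only add a one-point factor to $\prod_n[0,n]$.

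\begin{definition}[\cite{HR18}]
  A \emph{metric compact Hausdorff space} is a compact Hausdorff space $X$ with a lower semicontinuous function $d\colon X\times X\to[0,\infty]$ satisfying
  \[
    d(x,x)=0\qquad\text{and}\qquad d(x,z)\leq d(x,y)+d(y,z).
  \]
  It is \emph{separated} if $d(x,y)$ and $d(y,x)$ vanish together only for $x=y$. The separated spaces are the objects of $\MetCHsep$. Its morphisms are the continuous maps $f$ that are \emph{non-expansive}: $d(f(x),f(y))\leq d(x,y)$.
\end{definition}

The category $\MetCHsep$ has products: take the product topology and the supremum of the coordinate distances, which is again lower semicontinuous and separated. A closed subset of an object, with the restricted metric, is an object. In particular, $f,g\colon X\to Y$ have the equaliser $\{x\in X\mid f(x)=g(x)\}$. A bijective distance-preserving morphism is an isomorphism, since the spaces are compact Hausdorff.

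\begin{example}
  We regard a real interval $[a,b]$ as an object of $\MetCHsep$, with its usual topology and $d(s,t)=\max\{t-s,0\}$. Accordingly, a function $f\colon X\to\R$ is called \emph{non-expansive} if
  \[
    f(y)\leq f(x)+d(x,y)\qquad\text{for all }x,y\in X.
  \]
  Such functions include the constants. They are closed under binary maxima $\vee$ and minima $\wedge$, addition of constants, convex combinations and pointwise limits.
\end{example}

We use two classical theorems. The first is purely topological and holds in every normal space.

\begin{theorem}[Kat\v{e}tov \cite{Kat51}, Tong \cite{Ton52}]\label{t:KT}
  Let $u\leq v$ be real functions on a compact Hausdorff space, with $u$ upper and $v$ lower semicontinuous. Then there is a continuous function $g$ with $u\leq g\leq v$.
\end{theorem}

As in \cite{AH26}, a category is equivalent to a \emph{variety} of possibly infinitary algebras when it is monadic over $\Set$. A \emph{split coequaliser} of maps $f,g\colon B\to A$ is a map $q\colon A\to Q$ for which there are $s\colon Q\to A$ and $t\colon A\to B$ with
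\[
  qf=qg,\qquad qs=1,\qquad ft=1,\qquad gt=sq.
\]
Such a map $q$ is a coequaliser of $f$ and $g$.

\begin{theorem}[Beck; see {\cite[Thm.~4.4.4]{Bor94}}]\label{t:Beck}
  Let $\mathsf{A}$ be a category with coequalisers. A functor $U\colon\mathsf{A}\to\Set$ is monadic provided that it has a left adjoint, reflects isomorphisms, and preserves the coequaliser of every pair $f,g$ such that $Uf,Ug$ have a split coequaliser.
\end{theorem}

\section{Algebraicity of \texorpdfstring{$\MetCHsepop$}{the dual category}}

We begin with the extension theorem, for which separation is not needed. For a bounded real function $g$ on a metric compact Hausdorff space $X$, put
\[
  g^-(y)\coloneqq\inf_{x\in X}\bigl(g(x)+d(x,y)\bigr),
  \qquad
  g^+(x)\coloneqq\sup_{y\in X}\bigl(g(y)-d(x,y)\bigr).
\]
Since $d(x,x)=0$ and $d\geq0$, we have $\inf g\leq g^-\leq g\leq g^+\leq\sup g$.

\begin{lemma}\label{l:envelopes}
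  The function $g^-$ is the greatest non-expansive function below $g$, and it is lower semicontinuous if $g$ is. The function $g^+$ is the least non-expansive function above $g$, and it is upper semicontinuous if $g$ is.
\end{lemma}

\begin{proof}
  The triangle inequality makes $g^-$ non-expansive. If $u\leq g$ is non-expansive, then $u(y)\leq g(x)+d(x,y)$ for all $x,y$, so $u\leq g^-$. If $g$ is lower semicontinuous, then so is $(x,y)\mapsto g(x)+d(x,y)$, and the infimum defining $g^-(y)$ is attained by compactness. Hence, for $r\in\R$, the set $\{y\mid g^-(y)\leq r\}$ is a projection of the compact set $\{(x,y)\mid g(x)+d(x,y)\leq r\}$, and so it is closed. For $g^+$, apply this to $-g$ and the metric $(x,y)\mapsto d(y,x)$.
\end{proof}

\begin{theorem}[Insertion]\label{t:insertion}
  Let $u\leq v$ be bounded non-expansive real functions on a metric compact Hausdorff space, with $u$ upper and $v$ lower semicontinuous. Then there is a continuous non-expansive function $h$ with $u\leq h\leq v$.
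\end{theorem}

\begin{proof}
  By Theorem~\ref{t:KT}, there is a continuous $g$ with $u\leq g\leq v$. By Lemma~\ref{l:envelopes},
  \[
    u\leq g^-\leq g^+\leq v,
  \]
  and the functions
  \[
    u'\coloneqq\frac{u+g^+}{2}\qquad\text{and}\qquad v'\coloneqq\frac{v+g^-}{2}
  \]
  are non-expansive, with $u'$ upper and $v'$ lower semicontinuous. The chain of inequalities above gives
  \[
    u\leq u'\leq v'\leq v
    \qquad\text{and}\qquad
    v'-u'=\frac{v-u}{2}-\frac{g^+-g^-}{2}\leq\frac{v-u}{2}.
  \]
  Repeating the construction, we obtain $u\leq u'\leq u''\leq\dots\leq v''\leq v'\leq v$, and the two sequences converge uniformly to the same non-expansive function $h$. Uniform limits preserve both kinds of semicontinuity, so $h$ is continuous.
\end{proof}

\begin{corollary}[Extension; cf.\ \cite{Mat00,AH26}]\label{c:extension}
  Let $F$ be a closed subset of a metric compact Hausdorff space $X$. Each continuous non-expansive $f\colon F\to[a,b]$ is the restriction of a continuous non-expansive $h\colon X\to[a,b]$.
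\end{corollary}

\begin{proof}
  Extend $f$ to $u$ by the value $a$ outside $F$, and to $v$ by the value $b$ outside $F$. Then $u$ is upper and $v$ is lower semicontinuous. Moreover, $u(y)\leq v(x)+d(x,y)$ for all $x,y$: this is the hypothesis on $f$ if $x,y\in F$, and otherwise $u(y)\leq v(x)$. Thus $u\leq v^-$, and so $u^+\leq v^-$ by Lemma~\ref{l:envelopes}. Theorem~\ref{t:insertion} yields a continuous non-expansive $h$ with
  \[
    a\leq u\leq u^+\leq h\leq v^-\leq v\leq b.
  \]
  On $F$ we have $u=v=f$, so $h=f$ there.
\end{proof}

\begin{corollary}\label{c:points}
  Let $X\in\MetCHsep$, $x,y\in X$ and $n\in\N$. Some morphism $h\colon X\to[0,n]$ satisfies $h(x)=0$ and $h(y)=n\wedge d(x,y)$. In particular, the morphisms $X\to[0,n]$ separate the points of $X$.
\end{corollary}

\begin{proof}
  Apply Corollary~\ref{c:extension} with $F=\{x,y\}$. For the last claim, note that $x\neq y$ implies $d(x,y)>0$ or $d(y,x)>0$.
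\end{proof}

We turn to congruences. Fix $n\in\N$ and write $I=[0,n]$. An \emph{operation} is a morphism $\omega\colon I^S\to I$, where $S$ is any set. Operations act pointwise on $\hom(X,I)$. Any function $I^S\to I$ built from projections using $\vee$, $\wedge$, arithmetic means and addition of constants is an operation. We need just one more.

\begin{lemma}\label{l:limit}
  There is an operation $\lambda\colon I^{\N}\to I$ such that $\lambda(a_1,a_2,\dots)=\lim_k a_k$ whenever $|a_k-a_l|\leq1/k$ for all $k\leq l$.
\end{lemma}

\begin{proof}
  These sequences form a closed subset of $I^\N$. On it, $\lim$ is the uniform limit of the projections, hence continuous and non-expansive. Extend it by Corollary~\ref{c:extension}.
\end{proof}

\begin{definition}
  A \emph{congruence} on $\hom(X,I)$ is an equivalence relation $\sim$ such that, for every operation $\omega\colon I^S\to I$, the relations $\alpha_s\sim\beta_s$ ($s\in S$) imply $\omega((\alpha_s)_s)\sim\omega((\beta_s)_s)$. Its \emph{support} is the closed set
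  \[
    E_\sim\coloneqq\{x\in X\mid\alpha(x)=\beta(x)\text{ whenever }\alpha\sim\beta\}.
  \]
\end{definition}

\begin{theorem}[Congruences]\label{t:congruences}
  Let $X\in\MetCHsep$ and let $\sim$ be a congruence on $\hom(X,I)$. If $\varphi,\psi\in\hom(X,I)$ agree on $E_\sim$, then $\varphi\sim\psi$.
\end{theorem}

\begin{proof}
  Since $\varphi\wedge\psi$ agrees with both $\varphi$ and $\psi$ on $E_\sim$, we may assume that $\varphi\leq\psi$.

  Suppose first that $\varphi=\psi$ outside a closed set $K$ disjoint from $E_\sim$, which we may take to be nonempty. For each $x\in K$ there are $\alpha\sim\beta$ with $\alpha(x)\neq\beta(x)$. As $\alpha\wedge\beta\sim\alpha\sim\alpha\vee\beta$, we can choose them with $\alpha\leq\beta$. Finitely many of the open sets $\{\alpha<\beta\}$ cover $K$. Taking the arithmetic mean of the corresponding pairs, we get a single pair $\alpha\sim\beta$ with $\alpha<\beta$ on $K$. By compactness, $\alpha+\delta\leq\beta$ on $K$ for some $\delta>0$. Since $\alpha=\alpha\wedge(\alpha+\delta)\sim\beta\wedge(\alpha+\delta)$, we may replace $\beta$ by $\beta\wedge(\alpha+\delta)$, so that
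  \[
    \alpha\sim\beta\qquad\text{and}\qquad\beta=\alpha+\delta\ \text{ on }K.
  \]
  For $t\in\R$, the formula $(a,b,c)\mapsto a\vee(b\wedge(c+t))$ defines an operation $I^3\to I$. Therefore
  \[
    \chi_t\coloneqq\varphi\vee\bigl(\psi\wedge(\alpha+t)\bigr)
    \;\sim\;\varphi\vee\bigl(\psi\wedge(\beta+t)\bigr)=\chi_{t+\delta}.
  \]
  The last equality holds on $K$ because $\beta=\alpha+\delta$ there, and outside $K$ because both sides equal $\varphi$ there. Now $\chi_t=\varphi$ for $t\leq-n$ and $\chi_t=\psi$ for $t\geq n$. Finitely many steps of length $\delta$ thus give $\varphi\sim\psi$.

  In general, put $\psi_k\coloneqq\varphi\vee(\psi-1/k)\in\hom(X,I)$. This function equals $\varphi$ outside the closed set $\{\psi-\varphi\geq1/k\}$, which is disjoint from $E_\sim$. So $\varphi\sim\psi_k$ by the first case. Since $\psi-1/k\leq\psi_k\leq\psi_l\leq\psi$ for $k\leq l$, Lemma~\ref{l:limit} gives
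  \[
    \varphi=\lambda(\varphi,\varphi,\dots)\sim\lambda(\psi_1,\psi_2,\dots)=\psi.\qedhere
  \]
\end{proof}

We can now prove the theorem of Abbadini and Hofmann. Write $P\coloneqq\prod_{n\in\N}[0,n]$. Each $[0,n]$ is a retract of $P$: the projection has a section $e_n\colon[0,n]\to P$, which puts $0$ in all other coordinates.

\begin{theorem}[\cite{AH26}]\label{t:main}
  The functor $U\coloneqq\hom(-,P)\colon\MetCHsepop\to\Set$ is monadic. Hence $\MetCHsep$ is dually equivalent to a variety of possibly infinitary algebras.
\end{theorem}

\begin{proof}
  We check the hypotheses of Theorem~\ref{t:Beck}. Equalisers in $\MetCHsep$ are coequalisers in $\MetCHsepop$, and $S\mapsto P^S$ is left adjoint to $U$.

  \smallskip
  \emph{Isomorphisms.} Let $m\colon X\to Y$ be a morphism of $\MetCHsep$ with $Um$ bijective. Since $[0,n]$ is a retract of $P$, composition with $m$ is also a bijection $\hom(Y,[0,n])\to\hom(X,[0,n])$. In particular, the maps of Corollary~\ref{c:points} factor through $m$, so $n\wedge d(x,x')\leq d(m(x),m(x'))$ for all $x,x'\in X$ and $n\in\N$. Thus $m$ preserves distances, and it is injective because $X$ is separated.

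  Suppose that some $y\in Y$ lies outside $m[X]$. By Corollary~\ref{c:points}, subtraction of constants and compactness, there are finitely many morphisms $h_1,\dots,h_r\colon Y\to[-1,1]$ which vanish at $y$ and have no common zero in $m[X]$. Put
  \[
    \alpha\coloneqq0\wedge h_1\wedge\dots\wedge h_r,\qquad
    \beta\coloneqq0\vee h_1\vee\dots\vee h_r.
  \]
  Then $\alpha+\delta\leq\beta$ on $m[X]$ for some $0<\delta\leq1$. The morphisms $\beta$ and $\beta\vee(\alpha+\delta)$ from $Y$ to $[0,1]$ agree on $m[X]$, but their values at $y$ are $0$ and $\delta$. This contradicts the injectivity of composition with $m$. So $m$ is surjective, and hence an isomorphism.

  \smallskip
  \emph{Split coequalisers.} Let $f,g\colon X\to Y$ have equaliser $E\subseteq X$, and let $q\colon UX\to Q$ be a split coequaliser of $Uf,Ug\colon UY\to UX$, with splitting maps $s$ and $t$. We must show that the restriction map $UX\to UE$ is a coequaliser of $Uf$ and $Ug$. It is surjective, by Corollary~\ref{c:extension} applied in each coordinate. So it suffices to show that it has the same kernel as $q$.

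  For any object $Z$ and morphisms $\varphi,\psi\colon X\to Z$, write $\varphi\sim\psi$ if there are morphisms $h,k\colon Y\to Z$ with
  \[
    hf=\varphi,\qquad kf=\psi,\qquad hg=kg.
  \]
  This relation is preserved by composing with a morphism $Z\to Z'$, and by forming tuples with values in a product. For $Z=P$ it is the kernel of $q$. Indeed, given $h$ and $k$, we have $q(\varphi)=q(hg)=q(kg)=q(\psi)$; and if $q(\varphi)=q(\psi)$, then $h=t(\varphi)$ and $k=t(\psi)$ satisfy the three equations. Moreover, $\varphi\sim\psi$ implies that $\varphi$ and $\psi$ agree on $E$, because $f=g$ there. It remains to prove the converse.

  For $Z=[0,n]$, the retraction shows that
  \[
    \varphi\sim\psi\iff e_n\varphi\sim e_n\psi\iff q(e_n\varphi)=q(e_n\psi).
  \]
  So $\sim$ is an equivalence relation on $\hom(X,[0,n])$, and it is a congruence by the two preservation properties. The display also gives $hf\sim hg$ for every $h\colon Y\to[0,n]$. Since these maps $h$ separate points, the support of the congruence is contained in $E$. Now let $\varphi,\psi\colon X\to P$ agree on $E$. By Theorem~\ref{t:congruences}, their $n$-th coordinates are related by $\sim$ for each $n$. Forming tuples gives $\varphi\sim\psi$, as required.
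\end{proof}

\begin{remark}
  A category monadic over $\Set$ is complete, cocomplete and Barr-exact \cite[Thm.~4.4.5]{Bor94}. Theorem~\ref{t:main} therefore also reproves the main result of \cite{AH25}, namely that $\MetCHsep$ is Barr-coexact.
\end{remark}

\section{The rank of the variety}

The bound on arities given in \cite{AH26} follows by the standard argument, used for compact ordered spaces in \cite{AR20}.

\begin{corollary}\label{c:rank}
  The variety of Theorem~\ref{t:main} can be presented by operations of at most countable arity.
\end{corollary}

\begin{proof}
  Its $S$-ary operations are the elements of $U(P^S)$, that is, the morphisms $\omega\colon P^S\to P$. By the Stone--Weierstrass theorem, each of the countably many components $P^S\to[0,n]$ of $\omega$ is a uniform limit of functions depending on finitely many coordinates. So $\omega$ factors through the projection $P^S\to P^J$ for some countable $J\subseteq S$. The factor $P^J\to P$ is a morphism, since the projection has a section in $\MetCHsep$.
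\end{proof}

Finitary operations do not suffice; for this and for stronger negative results, see \cite{AH25,AH26}.

\section{The symmetric case}

Let $\MetCHsym$ consist of the objects of $\MetCHsep$ whose metric is symmetric, with all morphisms between them. The corresponding result of \cite{AH26} needs no further work.

\begin{corollary}
  The restriction of $U$ to $\MetCHsymop$ is monadic, and the resulting variety can be presented by operations of at most countable arity.
\end{corollary}

\begin{proof}
  Let $P_{\mathrm{sym}}$ be the space $P$ with the metric $d(x,y)\vee d(y,x)$. For symmetric $X$ we have $\hom(X,P)=\hom(X,P_{\mathrm{sym}})$, and products of symmetric spaces are symmetric. So the restricted functor has the left adjoint $S\mapsto P_{\mathrm{sym}}^S$. Since $\MetCHsym$ is full and closed under equalisers, the other hypotheses of Theorem~\ref{t:Beck} are inherited from $U$. The proof of Corollary~\ref{c:rank} applies with $P_{\mathrm{sym}}$ in place of $P$.
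\end{proof}

\begin{thebibliography}{HNN18}

\bibitem[Abb19]{Abb19}
M.~Abbadini, \emph{The dual of compact ordered spaces is a variety}, Theory Appl. Categ. \textbf{34} (2019), 1401--1439.

\bibitem[AH25]{AH25}
M.~Abbadini and D.~Hofmann, \emph{Barr-coexactness for metric compact Hausdorff spaces}, 2025, arXiv:2408.07039.

\bibitem[AH26]{AH26}
M.~Abbadini and D.~Hofmann, \emph{The dual of separated metric compact Hausdorff spaces is an infinitary variety of algebras}, 2026, arXiv:2611.20113.

\bibitem[AR20]{AR20}
M.~Abbadini and L.~Reggio, \emph{On the axiomatisability of the dual of compact ordered spaces}, Appl. Categ. Structures \textbf{28} (2020), 921--934.

\bibitem[BY08]{BY08}
I.~Ben Yaacov, \emph{Topometric spaces and perturbations of metric structures}, Log. Anal. \textbf{1} (2008), 235--272.

\bibitem[BY13]{BY13}
I.~Ben Yaacov, \emph{Lipschitz functions on topometric spaces}, J. Log. Anal. \textbf{5} (2013), arXiv:1010.1600.

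\bibitem[Bor94]{Bor94}
F.~Borceux, \emph{Handbook of Categorical Algebra 2: Categories and Structures}, Cambridge University Press, 1994.

\bibitem[Dus69]{Dus69}
J.~Duskin, \emph{Variations on Beck's tripleability criterion}, Reports of the Midwest Category Seminar III, Lecture Notes in Math. 106, Springer, 1969, 74--129.

\bibitem[HNN18]{HNN18}
D.~Hofmann, R.~Neves and P.~Nora, \emph{Generating the algebraic theory of $C(X)$: the case of partially ordered compact spaces}, Theory Appl. Categ. \textbf{33} (2018), 276--295.

\bibitem[HR18]{HR18}
D.~Hofmann and C.~D. Reis, \emph{Convergence and quantale-enriched categories}, Categ. Gen. Algebr. Struct. Appl. \textbf{9} (2018), 77--138.

\bibitem[Isb82]{Isb82}
J.~Isbell, \emph{Generating the algebraic theory of $C(X)$}, Algebra Universalis \textbf{15} (1982), 153--155.

\bibitem[Kat51]{Kat51}
M.~Kat\v{e}tov, \emph{On real-valued functions in topological spaces}, Fund. Math. \textbf{38} (1951), 85--91; correction, \textbf{40} (1953), 203--205.

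\bibitem[Law73]{Law73}
F.~W. Lawvere, \emph{Metric spaces, generalized logic, and closed categories}, Rend. Sem. Mat. Fis. Milano \textbf{43} (1973), 135--166.

\bibitem[MR17]{MR17}
V.~Marra and L.~Reggio, \emph{Stone duality above dimension zero: axiomatising the algebraic theory of $C(X)$}, Adv. Math. \textbf{307} (2017), 253--287.

\bibitem[Mat00]{Mat00}
E.~Matou\v{s}kov\'a, \emph{Extensions of continuous and Lipschitz functions}, Canad. Math. Bull. \textbf{43} (2000), 208--217.

\bibitem[McS34]{McS34}
E.~J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem[Nac65]{Nac65}
L.~Nachbin, \emph{Topology and Order}, Van Nostrand, 1965.

\bibitem[PT25]{PT25}
E.~Pasqualetto and J.~Taipalus, \emph{Derivations and Sobolev functions on extended metric-measure spaces}, 2025, arXiv:2503.02596.

\bibitem[Pri70]{Pri70}
H.~A. Priestley, \emph{Representation of distributive lattices by means of ordered Stone spaces}, Bull. London Math. Soc. \textbf{2} (1970), 186--190.

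\bibitem[Sto36]{Sto36}
M.~H. Stone, \emph{The theory of representations for Boolean algebras}, Trans. Amer. Math. Soc. \textbf{40} (1936), 37--111.

\bibitem[Ton52]{Ton52}
H.~Tong, \emph{Some characterizations of normal and perfectly normal spaces}, Duke Math. J. \textbf{19} (1952), 289--292.

\end{thebibliography}

\end{document}
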